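\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Mcc}{{\mathcal M}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Bargmann-Toeplitz operators]{On Bargmann-Toeplitz operators with
symbols of a variable sign: a short proof of the Pushnitski--Rozenblum
theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pushnitski and Rozenblum estimated the eigenvalues of a Toeplitz operator
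$T_V$ in the Fock space when the positive and negative parts of the compactly
supported symbol $V$ are separated by a line. We give a short elementary proof
of their theorem. It rests on the observation that $T_V$ and $T_{\abs{V}}$
have the same singular values up to a constant factor and a shift of the index
by one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bargmann-Toeplitz operators}
The Fock space $\Fc^2$ consists of the entire functions $f$ with finite norm
$$
\norm{f}^2=\int_\C\abs{f(z)}^2e^{-\abs{z}^2}dm(z),
$$
where $dm$ is the area measure. A bounded measurable function $V:\C\to\R$ with
compact support, the \emph{symbol}, defines a compact self-adjoint operator
$T_V$ in $\Fc^2$ by
\begin{equation}\label{form}
(T_Vf,g)=\int_\C V(z)f(z)\overline{g(z)}e^{-\abs{z}^2}dm(z),
\quad f,g\in\Fc^2.
\end{equation}
We write $s_n=s_n(T_V)$ for its singular values and
$\lambda_n^\pm=\lambda_n^\pm(T_V)$ for the positive eigenvalues of $\pm T_V$.
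Each sequence is taken in non-increasing order, with multiplicities, and is
completed by zeros if it is finite.

\subsection{The case $V\geq0$}
Raikov and Warzel \cite{RW} and Melgaard and Rozenblum \cite{MR} showed that a
symbol $V\geq0$ which exceeds a positive constant on some disc satisfies
\begin{equation}\label{sn}
s_n=e^{-n\log n+O(n)},\quad n\to\infty.
\end{equation}
Filonov and Pushnitski \cite{FP} expressed the next term through the
logarithmic capacity of the support of $V$.

\subsection{The case of $V$ of a variable sign}
Here the two parts of the symbol may cancel, and \eqref{sn} is not a
consequence of monotonicity in either direction. Indeed, the inequalities
$\pm T_V\leq T_{\abs{V}}$ give no lower bound, and as an upper bound they give
only $s_{2n-1}(T_V)\leq s_n(T_{\abs{V}})$. Luecking \cite{Lue} proved that
$T_V$ has infinite rank unless $V=0$ a.e. Quantitative results were obtained
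by Pushnitski and Rozenblum \cite{PR} for symbols with separated positive and
negative parts, and by Rozenblum \cite{Roz} for radial symbols.

\subsection{Asymptotic bounds for separated supports}
Throughout the paper, $\Omega_+$ and $\Omega_-$ are compact sets in $\C$ with
non-empty interiors and disjoint convex hulls,
\begin{equation}\label{disjoint}
\Co(\Omega_+)\cap\Co(\Omega_-)=\varnothing,
\end{equation}
and
\begin{equation}\label{symbol}
V=v_+\chi_{\Omega_+}-v_-\chi_{\Omega_-},
\qquad
0<\inf_{\Omega_\pm}v_\pm\leq\sup_{\Omega_\pm}v_\pm<\infty.
\end{equation}
Our aim is to prove the following statement, which is the main result of
\cite{PR} (Theorem~1.2 there).

\begin{theorem}\label{main}
Assume \eqref{disjoint} and \eqref{symbol}. Then the singular values of $T_V$
satisfy \eqref{sn}. Furthermore, there are constants
$0<\delta_\pm\leq\Delta_\pm<1$ such that
$\delta_++\Delta_-=\delta_-+\Delta_+=1$ and, as $n\to\infty$,
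\begin{equation}\label{pm}
\exp\biggl(-\frac{n\log n}{\delta_\pm}+o(n\log n)\biggr)
\leq\lambda_n^\pm\leq
\exp\biggl(-\frac{n\log n}{\Delta_\pm}+o(n\log n)\biggr).
\end{equation}
\end{theorem}

In \cite{PR} the sets $\Omega_\pm$ are Lipschitz domains; we need no
regularity of the boundary. The same method also gives the complementary
results of \cite{PR} (see Theorem~1.3 there). By a \emph{motion} we mean a map
$\varphi(z)=e^{i\alpha}z+b$ or $\varphi(z)=e^{i\alpha}\bar z+b$ with
$\alpha\in\R$, $b\in\C$.

\begin{theorem}\label{sym}
The constants in Theorem~\ref{main} can be chosen to depend only on
$\Omega_\pm$. If some motion interchanges $\Omega_+$ and $\Omega_-$, then
$$
\lambda_n^\pm=e^{-2n\log n+O(n)},\quad n\to\infty,
$$
so that one can take $\delta_\pm=\Delta_\pm=1/2$.
\end{theorem}

The only earlier proof of Theorem~\ref{main} known to us is that of \cite{PR}.
It studies the ``outbedding'' operators, which compare the norms of
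$L^2(\Omega_+)$ and $L^2(\Omega_-)$ on polynomials of degree at most $n$, and
then transfers the information to $T_V$. It relies on polynomial approximation
on disconnected sets and on the $n$-th root asymptotics of orthogonal
polynomials \cite{ST}. The proof below dispenses with all of these and uses
only the min-max principle and the orthogonality of monomials. Its idea is
that if the imaginary axis separates $\Omega_+$ from $\Omega_-$, then
$V(z)\re(1/z)$ does not change sign. Hence testing $T_Vf$ against $f(z)/z$, in
place of $f$, removes the cancellation (Lemma~\ref{compare}).

This device has well known relatives. Changing the test function to make an
indefinite form positive is called $T$-coercivity in the theory of equations
with sign-changing coefficients \cite{BCZ}, and it underlies the inertia
theorems for the Lyapunov equation \cite{OS}. The first inequality of
Lemma~\ref{compare} is in essence the Fan--Hoffman inequality \cite{FH} between
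the real part and the singular values of a matrix; see \cite{BES} for its use
with Lyapunov equations. The comparison with discs in Lemma~\ref{bounds}(i) is
the standard argument of \cite{RW,MR}. The idea of multiplying by a function
which is large on one of the sets $\Omega_\pm$ and small on the other, used in
Lemmas~\ref{bounds}(ii) and \ref{weights}, is taken from \cite{PR}. No result
of these papers is needed in the proofs of the two theorems.

\subsection{Notation}
We set $D_\rho=\{z\in\C\mid\abs{z}<\rho\}$ and denote by $\norm{\cdot}_\rho$
the norm in $L^2(D_\rho,dm)$. The functions in $\Fc^2$ which vanish at the
origin to order at least $m$ form the subspace $z^m\Fc^2$ of codimension $m$.

We use the min-max principle for a compact self-adjoint operator $T$ in the
following form. The number $s_n(T)$ is the least $s$ such that
$\norm{Tf}\leq s\norm{f}$ on some subspace of codimension at most $n-1$. When
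$T\geq0$, this inequality may be replaced by $(Tf,f)\leq s\norm{f}^2$. If
$(Tf,f)\geq\lambda\norm{f}^2$ on some subspace of dimension $n$, then
$\lambda_n^+(T)\geq\lambda$.

\section{Symbols with separated positive and negative parts}

This section contains the complete proof of Theorem~\ref{main}.

\subsection{Motions and monomials}\label{prelim}
For $\varphi(z)=e^{i\alpha}z+b$ put
$(Uf)(z)=f(\varphi(z))\exp(-\bar be^{i\alpha}z-\abs{b}^2/2)$, and for
$\varphi(z)=\bar z$ put $(Uf)(z)=\overline{f(\bar z)}$. In both cases
$$
\abs{(Uf)(z)}^2e^{-\abs{z}^2}=\abs{f(\varphi(z))}^2e^{-\abs{\varphi(z)}^2},
$$
so $U$ is unitary or antiunitary in $\Fc^2$ and
$(T_{V\circ\varphi}Uf,Uf)=(T_Vf,f)$. Thus \emph{motions preserve the
eigenvalues of $T_V$ and $T_{\abs{V}}$}, and in each proof we are free to
choose the origin and the axes.

By \eqref{disjoint}, some line separates $\Omega_+$ and $\Omega_-$ strictly.
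Some circle does so too. Indeed, if $\pm\re z>0$ on $\Omega_\pm$, then for
large $t$ the function $\abs{z+t}^2-t^2=2t\re z+\abs{z}^2$ is positive on
$\Omega_+$ and negative on $\Omega_-$. Hence, in any coordinates, there are
$a\in\C$ and $t>0$ with
\begin{equation}\label{circle}
\max_{\Omega_-}\abs{z-a}<t<\min_{\Omega_+}\abs{z-a}.
\end{equation}

For $f(z)=\sum_{j\geq0}f_jz^j$, integration in polar coordinates gives
$$
\norm{f}^2=\pi\sum_{j\geq0}\abs{f_j}^2j!,
\qquad
\norm{f}_\rho^2=\pi\sum_{j\geq0}\abs{f_j}^2\frac{\rho^{2j+2}}{j+1}.
$$
Let $0<r\leq1\leq R$. Comparing these series term by term, we find
\begin{align}
\norm{f/z^m}&\leq\norm{f},
&& f\in z^m\Fc^2; \label{divide}\\
\norm{f}_R^2&\leq\frac{R^{2n}}{n!}\norm{f}^2,
&& f\in z^{n-1}\Fc^2,\ n\geq R^2; \label{tail}\\
\norm{f}_r^2&\geq\frac{r^{2n}}{n!}\norm{f}^2,
\quad
\norm{f}_R\leq\Bigl(\frac Rr\Bigr)^n\norm{f}_r,
&& f\text{ a polynomial, }\deg f<n. \label{poly}
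\end{align}

\subsection{Estimates for Toeplitz operators}

\begin{lemma}\label{compare}
There exists $c>0$ such that for all $n\in\N$,
$$
c\,s_{n+1}(T_{\abs{V}})\leq s_n(T_V)
\quad\text{and}\quad
c\,s_{n+1}(T_V)\leq s_n(T_{\abs{V}}).
$$
\end{lemma}

\begin{proof}
1. Write $T=T_V$, $B=T_{\abs{V}}$. Choose coordinates in which $\pm\re z>0$ on
$\Omega_\pm$. By compactness, $\pm\re(1/\bar z)\geq c$ on $\Omega_\pm$ for
some $c>0$. For $f\in z\Fc^2$, \eqref{form} gives
$$
\re(Tf,f/z)=\int_\C V(z)\re(1/\bar z)\abs{f(z)}^2e^{-\abs{z}^2}dm(z)
\geq c\,(Bf,f).
$$
Together with \eqref{divide}, this yields
\begin{equation}\label{key}
c\,(Bf,f)\leq\norm{Tf}\norm{f},\quad f\in z\Fc^2.
\end{equation}

2. Take a subspace $\Lc$ of codimension at most $n-1$ on which
$\norm{Tf}\leq s_n(T)\norm{f}$. By \eqref{key}, we have
$c\,(Bf,f)\leq s_n(T)\norm{f}^2$ on $\Lc\cap z\Fc^2$. This subspace has
codimension at most $n$, so $c\,s_{n+1}(B)\leq s_n(T)$.

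3. Take a subspace $\Mcc$ of codimension at most $n-1$ on which
$(Bh,h)\leq s_n(B)\norm{h}^2$. Let $f\in z\Fc^2$ be such that $h=Tf\in\Mcc$;
these $f$ form a subspace of codimension at most $n$. The Cauchy--Schwarz
inequality for the integral \eqref{form} and the estimate \eqref{key} give
$$
\norm{h}^4=\abs{(Tf,h)}^2\leq(Bf,f)(Bh,h)
\leq c^{-1}\norm{h}\norm{f}\cdot s_n(B)\norm{h}^2.
$$
Thus $c\norm{Tf}\leq s_n(B)\norm{f}$ on this subspace, and so
$c\,s_{n+1}(T)\leq s_n(B)$.
\end{proof}

\begin{lemma}\label{bounds}
As $n\to\infty$, one has:

{\rm(i)} $s_n(T_{\abs{V}})=e^{-n\log n+O(n)}$;

{\rm(ii)} $\lambda_n^\pm(T_V)\geq e^{-dn\log n+O(n)}$ for some $d\in\N$.
\end{lemma}

\begin{proof}
Place the origin in the interior of $\Omega_+$, and fix $0<r\leq1\leq R$ with
$D_r\subset\Omega_+$ and $\Omega_+\cup\Omega_-\subset D_R$. Put
$\tau=e^{-1}\inf_{\Omega_+}v_+$ and $\sigma=\sup\abs{V}$.

(i) We have
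$\tau\norm{f}_r^2\leq(T_{\abs{V}}f,f)\leq\sigma\norm{f}_R^2$.
By \eqref{tail}, \eqref{poly} and the min-max principle,
$$
\tau\frac{r^{2n}}{n!}\leq s_n(T_{\abs{V}})\leq\sigma\frac{R^{2n}}{n!},
\quad n\geq R^2.
$$
It remains to recall that $\log n!=n\log n+O(n)$.

(ii) With $a$ and $t$ as in \eqref{circle}, fix $m$ so large that the
polynomial $p(z)=((z-a)/t)^m$ satisfies
$$
\abs{p}\geq1\text{ on }\Omega_+,
\qquad
\abs{p}\leq r/(2R)\text{ on }\Omega_-.
$$
The polynomials $f=p^nq$ with $\deg q<n$ form a space of dimension $n$ and
have degree less than $dn$, where $d=m+1$. By the second inequality in
\eqref{poly}, they satisfy
$$
\norm{f}_{L^2(\Omega_-)}\leq\Bigl(\frac r{2R}\Bigr)^n\norm{q}_R
\leq2^{-n}\norm{q}_r\leq2^{-n}\norm{f}_r.
$$
Hence, as soon as $4^{-n}\sigma\leq\tau/2$, the first inequality in
\eqref{poly} gives
$$
(T_Vf,f)\geq\tau\norm{f}_r^2-\sigma\norm{f}_{L^2(\Omega_-)}^2
\geq\frac\tau2\norm{f}_r^2
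\geq\frac\tau2\,\frac{r^{2dn}}{(dn)!}\norm{f}^2.
$$
The min-max principle now yields the bound for $\lambda_n^+$. For
$\lambda_n^-$, replace $V$ by $-V$, and take the larger of the two values
of $d$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
1. By Lemma~\ref{compare}, for $n\geq2$ we have
\begin{equation}\label{twosided}
c\,s_{n+1}(T_{\abs{V}})\leq s_n(T_V)\leq c^{-1}s_{n-1}(T_{\abs{V}}).
\end{equation}
So \eqref{sn} follows from Lemma~\ref{bounds}(i).

2. Define $\delta_\pm$ and $\Delta_\pm$ by
\begin{equation}\label{delta}
\frac1{\delta_\pm}=\limsup_{n\to\infty}\frac{-\log\lambda_n^\pm}{n\log n},
\qquad
\Delta_\pm=1-\delta_\mp.
\end{equation}
The upper limit is finite by Lemma~\ref{bounds}(ii), and it is at least $1$
because $\lambda_n^\pm\leq s_n$. Thus $\delta_\pm>0$ and $0\leq\Delta_\pm<1$.
The lower bounds in \eqref{pm} and the identities
$\delta_\pm+\Delta_\mp=1$ hold by definition.

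3. Take any $\theta>0$ with $(1+\theta)\Delta_+<1$, that is, with
$\theta/\delta_-<1+\theta$. Put $k=\lfloor\theta n\rfloor$. By the first two
steps,
$$
\log\lambda_k^-\geq-\bigl(\theta/\delta_-+o(1)\bigr)n\log n,
\qquad
\log s_{n+k}=-\bigl(1+\theta+o(1)\bigr)n\log n,
$$
so $\lambda_k^->s_{n+k}$ for large $n$. Fewer than $n+k$ singular values
exceed $s_{n+k}$, and at least $k$ of them come from negative eigenvalues.
Therefore $\lambda_n^+\leq s_{n+k}$, which gives
$$
1+\theta\leq\liminf_{n\to\infty}\frac{-\log\lambda_n^+}{n\log n}
\leq\frac1{\delta_+}.
$$
In particular, the admissible values of $\theta$ are bounded, so $\Delta_+>0$.
Letting $1+\theta$ increase to $1/\Delta_+$, we obtain both the upper bound
for $\lambda_n^+$ in \eqref{pm} and the inequality $\delta_+\leq\Delta_+$.
Exchanging the signs $+$ and $-$ completes the proof.
\qed

\begin{remark*}
The constants \eqref{delta} are the best ones for which Theorem~\ref{main}
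holds. Any other admissible constants satisfy $\delta'_\pm\leq\delta_\pm$ by
\eqref{pm}, and hence $\Delta'_\pm\geq\Delta_\pm$.
\end{remark*}

\section{Dependence on the symbol}

\subsection{Changing the functions $v_\pm$}

\begin{lemma}\label{weights}
Let $V$ and $\widetilde V$ be two symbols of the form \eqref{symbol} with the
same sets $\Omega_\pm$. Then there exist $m\in\N$ and $C>0$ such that
$$
\lambda_{n+m}^\pm(T_{\widetilde V})\leq C\lambda_n^\pm(T_V),\quad n\in\N.
$$
\end{lemma}

\begin{proof}
It suffices to treat the sign $+$. By \eqref{circle} with the two sets
exchanged, we may choose the origin and $t>0$ so that
$\max_{\Omega_+}\abs{z}<t<\min_{\Omega_-}\abs{z}$. Then for large $m$ we have
$V(z)\abs{t/z}^{2m}\geq\widetilde V(z)$ for all $z\neq0$.

Put $\lambda=\lambda_{n+m}^+(T_{\widetilde V})$, which is positive by
Lemma~\ref{bounds}(ii). The eigenvectors of $T_{\widetilde V}$ for the $n+m$
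largest eigenvalues span a space which meets $z^m\Fc^2$ in a subspace of
dimension at least $n$. For $f$ in this subspace and $g=(t/z)^mf$, the
estimate \eqref{divide} gives
$$
(T_Vg,g)\geq(T_{\widetilde V}f,f)\geq\lambda\norm{f}^2
\geq t^{-2m}\lambda\norm{g}^2.
$$
The map $f\mapsto g$ is injective, so
$\lambda_n^+(T_V)\geq t^{-2m}\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{sym}}
Let $V_0=\chi_{\Omega_+}-\chi_{\Omega_-}$. Lemma~\ref{weights}, applied in
both directions, gives $m$ and $C$ such that
\begin{equation}\label{V0}
C^{-1}\lambda_{n+m}^\pm(T_{V_0})\leq\lambda_n^\pm(T_V)
\leq C\lambda_{n-m}^\pm(T_{V_0}),\quad n>m.
\end{equation}
Hence the constants \eqref{delta} are the same for $V$ and $V_0$.

If a motion $\varphi$ interchanges $\Omega_+$ and $\Omega_-$, then
$V_0\circ\varphi=-V_0$. By Section~\ref{prelim}, the operators $T_{V_0}$ and
$-T_{V_0}$ have the same eigenvalues, and so, by \eqref{sn},
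$$
\lambda_n^+(T_{V_0})=\lambda_n^-(T_{V_0})=s_{2n}(T_{V_0})
=e^{-2n\log n+O(n)}.
$$
The estimates \eqref{V0} carry this over to $T_V$.
\qed

\subsection{Logarithmic capacity}
Lemma~\ref{compare} also sharpens \eqref{sn}. Let $\Omega$ be a compact set
with Lipschitz boundary, and let $F$ be a bounded symbol which vanishes outside
$\Omega$ and satisfies $\inf_\Omega F>0$. It is proved in
\cite[Lemma~3.1 and Remark~1.1]{FP} that
$(n!\,s_n(T_F))^{1/n}\to(\Cp\Omega)^2$, where $\Cp$ is the logarithmic
capacity. Taking $F=\abs{V}$ and using \eqref{twosided}, we obtain for
Lipschitz domains $\Omega_\pm$
$$
\lim_{n\to\infty}\bigl(n!\,s_n(T_V)\bigr)^{1/n}
=\bigl(\Cp(\Omega_+\cup\Omega_-)\bigr)^2.
$$

\end{document}
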